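# Fractal scattering of Gaussons in weakly coupled logarithmic directional couplers: a proof for the field equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove fractal scattering for the coupled logarithmic nonlinear Schrödinger equations of a directional coupler with small coupling ε. The pulses have a small power mismatch, and the critical relative velocity equals, to leading order, the mismatch of their propagation constants. Above it the pulses never bounce. Just below it, the input velocities contain a nested binary tree of transmission and reflection windows of depth proportional to ε^{-1/2}. The same structure occurs for identical pulses launched in a bound state, as a function of an arbitrarily small relative phase. The results hold over propagation distances of order 1/ε and use no ansatz or numerical input.

## I. Introduction

Solitons of integrable equations emerge from a collision with their velocities unchanged [1]. In nonintegrable systems a slow pair may instead bind, bounce several times and separate. The outcome then alternates on nested intervals of input velocities, called windows. This was found numerically for kinks [2] and for vector solitons [3].

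The theory of these windows rests mainly on finite-dimensional reductions. Goodman and Haberman [4] obtained them by matched asymptotics from the exchange of energy with an internal mode. Fractal scattering without internal modes was reported in [5] and analyzed formally for weakly overlapping waves by Zhu, Haberman and Yang [6]. Gomide, Guardia and Seara [7] proved a critical-velocity formula for an ordinary differential equation (ODE) model of a kink and a defect.

For weakly coupled Kerr fibers, perturbative treatments of soliton interactions and bound states go back to [8]. With a logarithmic nonlinearity the solitons are Gaussian and are called Gaussons [9]. Teixeira and Cardoso [10] simulated their mirror-symmetric collisions in a coupler at one value of the coupling. They found five levels of nested windows, both in a variational model and in the field equations. We know of no proof of fractal scattering for this coupler in either description.

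Here we give a proof for the field equations. It locates the critical velocity and produces exp(cε^{-1/2}) alternations of the outcome. The regime differs from that of [10]: the coupling is weak, the mirror symmetry is slightly broken, and the mechanism is the exchange of power between the cores.

Section II derives a reduced model with an error bound. Section III states the theorem, analyzes the reduced model and transfers the analysis to the fields. Section IV summarizes what is and is not established.

## II. Theoretical Model

The coupler of [10] is described by

$$i\phi_z=-\tfrac12\phi_{TT}+g\ln(|\phi|^2)\phi+\Gamma\psi,\qquad i\psi_z=-\tfrac12\psi_{TT}+g\ln(|\psi|^2)\psi+\Gamma\phi,$$

with $g<0$. Rescale $z$ and $T$, and change the sign of $\psi$ if necessary. With $\varepsilon=|\Gamma/g|$ the equations become

$$i\partial_zu_j=-\tfrac12\partial_T^2u_j-u_j\ln|u_j|^2-\varepsilon u_k,\qquad\{j,k\}=\{1,2\}.\tag{1}$$

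The normalized Gausson $G=(2/\pi)^{1/4}e^{-T^2}$ satisfies $-\frac12G''-G\ln G^2=\mu G$, where $\mu=1+\frac12\ln(\pi/2)$. We write $G_y=G(\cdot-y)$, $\langle f,f_1\rangle=\int\bar ff_1$, and $\|\cdot\|$ for the $L^2$ norm. The input is

$$\begin{aligned}u_1&=(1-\sqrt\varepsilon I)^{1/2}\,G_{L/2}\,e^{-i\sqrt\varepsilon v(T-L/2)},\\ u_2&=(1+\sqrt\varepsilon I)^{1/2}\,G_{-L/2}\,e^{i\sqrt\varepsilon v(T+L/2)+i\theta_0}.\end{aligned}\tag{2}$$

Thus $L>0$ is the separation, $\theta_0$ the relative phase, $2\sqrt\varepsilon v$ the relative velocity and $2\sqrt\varepsilon I$ the power mismatch.

Solutions are constructed in $\Sigma=\{u\in H^1:Tu\in L^2\}$ as in [11] and [12, Sec. 2]. One replaces $\ln|u|^2$ by $\ln(\nu+|u|^2)$, bounds $\|\partial_Tu\|$ and $\|Tu\|$ uniformly in $\nu$, and lets $\nu\to0$. These bounds do not use the sign of the nonlinearity. The coupling drops out of them on summing over $j$, because it is symmetric and commutes with $\partial_T$ and $T$.

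This gives a global solution in $L^\infty_{\rm loc}(\Sigma)\cap C(L^2)$. It is unique and depends continuously on the data in $L^2$, by the inequality $|\mathrm{Im}[(a\ln|a|^2-b\ln|b|^2)(\bar a-\bar b)]|\le4|a-b|^2$ of [11,12].

Put $N_j=\|u_j\|^2$ and $P_j=\mathrm{Im}\langle u_j,\partial_Tu_j\rangle$. The balance laws of the regularized system pass to the limit:

$$\partial_z|u_j|^2+\partial_T\mathrm{Im}(\bar u_j\partial_Tu_j)=-2\varepsilon\,\mathrm{Im}(\bar u_ju_k),\qquad \frac{dP_j}{dz}=-2\varepsilon\,\mathrm{Re}\langle u_k,\partial_Tu_j\rangle.\tag{3}$$

In particular $N_1+N_2=2$. By lower semicontinuity, the energy

$$\mathcal E=\sum_j\Big(\tfrac12\|\partial_Tu_j\|^2-\int|u_j|^2\ln|u_j|^2\Big)-2\varepsilon\,\mathrm{Re}\langle u_1,u_2\rangle$$

never exceeds its initial value.

### A. Stability of the Gaussian profile

Define the deficit

$$D(u)=\tfrac12\|u'\|^2-\int|u|^2\ln\frac{|u|^2}{\|u\|^2}-\mu\|u\|^2 .$$

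For any $y$, let $dm=G_y^2\,dT$ and $f=u/G_y$. Integration by parts gives

$$D(u)=\tfrac12\int|f'|^2dm-\mathrm{Ent}(|f|^2).\tag{4}$$

Here $\mathrm{Ent}(F)=\int\Phi(F)\,dm-\Phi(\int F\,dm)$ and $\Phi(t)=t\ln t-t+1$. The logarithmic Sobolev inequality says that $D\ge0$.

We use its sharp stability, due to Dolbeault, Esteban, Figalli, Frank and Loss [13, Corollary 1.2]. After rescaling, their result gives a constant $c>0$ such that, for real $u\in\Sigma$,

$$D(u)\ge c\inf_{a,y\in\mathbb R}\|u-aG_y\|^2.\tag{5}$$

We need a complex $H^1$ version. Such an estimate was obtained in [14] under a smoothness hypothesis on the energy, which (5) lets us avoid.

**Lemma 1.** *Let $u\in\Sigma$, $\frac12\le\|u\|^2\le2$ and $D(u)\le\Delta$, with $\Delta>0$ small. Then $\|u-aG_y\|_{H^1}\le C\sqrt\Delta$ for some $a\in\mathbb C$ and $y\in\mathbb R$.*

*Proof.* By homogeneity take $\|u\|=1$. Since $D(|u|)\le D(u)$, (5) gives $y$ such that $\rho=|f|$ satisfies $\int(\rho-1)^2dm\le C\Delta$. Hence $m(\rho<\frac12)\le C\Delta$.

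Set $\tilde\rho=\max(\rho,\frac12)$ and $Z=f/\tilde\rho$. Almost everywhere, $|f'|^2=\tilde\rho'^2+\tilde\rho^2|Z'|^2$. The logarithmic Sobolev inequality for $\tilde\rho$ and (4) give

$$\tfrac18\int|Z'|^2dm\le\Delta+\mathrm{Ent}(\rho^2)-\mathrm{Ent}(\tilde\rho^2)\le\Delta+2m(\rho<\tfrac12).$$

The last step uses $0\le\Phi\le1$ on $[0,1]$ and $\Phi(t)\le(t-1)^2$.

By the Gaussian Poincaré inequality, $Z$ is within $C\sqrt\Delta$ of a constant $a$ in $L^2(m)$. Also $|f-Z|\le|\rho-1|$. So $r=u-aG_y$ satisfies $\|r\|^2\le C\Delta$, and we may take $|a|=1$.

For the derivative, the bound $\ln\rho^2\le2(\rho-1)$ implies $\Phi(\rho^2)\le(\rho-1)^2(3+\ln_+\rho^2)$. Moreover,

$$(\rho-1)^2G_y^2\le|r|^2,\qquad \ln_+\rho^2\le2(T-y)^2+C+\ln_+\|u\|_\infty^2,$$

$$\tfrac12\int|f'|^2dm=\tfrac12\|r'\|^2+2\|(T-y)r\|^2-\|r\|^2.$$

On inserting these in (4), the weighted terms cancel and leave $\|r'\|^2\le C\Delta(1+\ln_+\|u\|_\infty^2)$. Since $\|u\|_\infty^2\le C+\|r'\|$, this first bounds $\|r'\|$ and then gives the claim. ∎

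### B. Modulation approach

We combine Lemma 1 with the balance laws, in the spirit of Bronski and Jerrard [15].

Let $\chi(T)=\varepsilon^{-1/2}\tanh(\sqrt\varepsilon\,T)$. The position $\xi_j$ is the unique zero of the decreasing function $y\mapsto\int\chi(T-y)|u_j|^2dT$. Put $a_j=\langle G_{\xi_j},u_j\rangle$, and define $X=(x,p,\theta,J)$ by

$$x=\xi_2-\xi_1,\quad p=\frac{P_2-P_1}{2\sqrt\varepsilon},\quad\theta=\arg a_2-\arg a_1,\quad J=\frac{N_2-N_1}{2\sqrt\varepsilon}.$$

Then $X(0)=(-L,v,\theta_0,I)$. From now on, "time" means $s=2\sqrt\varepsilon z$, and a prime on these variables denotes $d/ds$.

With $W=e^{-x^2/2}$ and $U=W\cos\theta$, the reduced model is

$$x'=p,\qquad p'=-xU,\qquad\theta'=J,\qquad J'=W\sin\theta.\tag{6}$$

Its vector field $F$ is globally Lipschitz, and it conserves

$$H=\tfrac12p^2-\tfrac12J^2-U.\tag{7}$$

A *δ-orbit* is a $C^1$ curve with $|X'-F(X)|\le\delta$.

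**Proposition 2.** *Let $|v|,|I|\le B$, with $B\ge1$. There are $c_0,C>0$, depending only on $B$, such that for small $\varepsilon$ and $0\le s\le c_0/\sqrt\varepsilon$:*

- *$\|u_j-a_jG_{\xi_j}\|_{H^1}\le C\sqrt\varepsilon$ and $|p|+|J|\le C$;*
- *$X$ is a δ-orbit with $\delta=C\sqrt\varepsilon$, and $|H'|\le C\sqrt\varepsilon$;*
- *$X$ is continuous in $(s,v,\theta_0)$.*

*Proof.* We work as long as $|J|\le2B+7$, and remove this restriction at the end.

*Profile.* We have

$$\mathcal E=\sum_j\big(D(u_j)-N_j\ln N_j\big)+2\mu-2\varepsilon\,\mathrm{Re}\langle u_1,u_2\rangle,\qquad 0\le\sum_jN_j\ln N_j\le2\varepsilon J^2.$$

Initially $\sum_jD(u_j)=\varepsilon v^2$. Therefore $\sum_jD(u_j)\le\varepsilon(v^2+2J^2+4)$.

Lemma 1 gives $u_j=aG_y+r$ with $\|r\|_{H^1}\le C\sqrt\varepsilon$. At this $y$, the function defining $\xi_j$ is $O(\|r\|+\varepsilon^{-1/2}\|r\|^2)=O(\sqrt\varepsilon)$. Its slope is bounded away from zero on $[y-1,y+1]$, so $\xi_j-y=O(\sqrt\varepsilon)$.

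Thus $r_j=u_j-a_jG_{\xi_j}$ is $O(\sqrt\varepsilon)$ in $H^1$ and orthogonal to $G_{\xi_j}$. It follows that $|a_j|^2=N_j+O(\varepsilon)$ and $P_j=O(\sqrt\varepsilon)$.

*Power and momentum.* Inserting this decomposition in (3), with $\langle G_{\xi_1},G_{\xi_2}\rangle=W$, gives

$$\frac{d(N_2-N_1)}{dz}=4\varepsilon W\sin\theta+O(\varepsilon^{3/2}),\qquad\frac{d(P_2-P_1)}{dz}=-4\varepsilon xU+O(\varepsilon^{3/2}).$$

*Position.* Differentiate the definition of $\xi_j$. With $\chi$ evaluated at $T-\xi_j$,

$$\frac{d\xi_j}{dz}\int\chi_T|u_j|^2=\int\chi_T\,\mathrm{Im}(\bar u_j\partial_Tu_j)-2\varepsilon\,\mathrm{Im}\int\chi\bar u_ju_k.$$

Here $0\le1-\chi_T\le\min\{1,\varepsilon(T-\xi_j)^2\}$ and $\|\chi u_j\|\le C$. The first two integrals are therefore $N_j+O(\varepsilon)$ and $P_j+O(\varepsilon)$. Hence $d\xi_j/dz=P_j+O(\varepsilon)$.

*Phase.* Write $u_j=a_jG_{\xi_j}(1+\zeta)$. Then $\int G_{\xi_j}^2\zeta=0$ and $\int G_{\xi_j}^2|\zeta|^2=O(\varepsilon)$. For every complex $\zeta$,

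$$\big|(1+\zeta)\ln|1+\zeta|^2-2\,\mathrm{Re}\,\zeta\big|\le C|\zeta|^2.$$

Pair (1) with $G_{\xi_j}$. The motion of $\xi_j$ contributes $O(\sqrt\varepsilon\|r_j\|)$, so

$$i\,da_j/dz=(\mu-\ln|a_j|^2)a_j+O(\varepsilon).$$

Consequently $d\theta/dz=N_2-N_1+O(\varepsilon)$. In the time $s$, these four equations are (6) with error $O(\sqrt\varepsilon)$. The bound on $H'$ follows.

*Removing the restriction.* Choose $c_0$ so that $\delta s\le1$ and $H$ changes by at most 1. On an interval where $|p|\ge B$, the function $x$ is monotone and $|x'|\ge\frac12$. There $p$ changes by at most $2\int|x|W\,dx+\delta s\le5$. So $|p|\le B+5$, and (7) gives $|J|<2B+7$.

Continuity follows from $L^2$ continuity and the uniform $H^1$ bound. ∎

## III. Analytical Results

We observe the collision for $0\le s\le S=c_1/\sqrt\varepsilon$, that is, for $z\le c_1/(2\varepsilon)$. We use the following terms.

- A *slip* is an instant at which $\theta\in\pi+2\pi\mathbb Z$. Its *sign* is that of $J$, which records the core holding more power.
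- A *bounce* is an interval between zeros of $x$ on which $|x|$ exceeds 2. The pulses cross, recede and come back.
- The outcome is *transmission* if $x>0$ and $x'\ge\kappa$ from some exit time $s_e\le S/2$ onward. It is *reflection* if $x<0$ and $x'\le-\kappa$ from such a time onward.

An interval $V$ of input parameters carries a *window tree of depth $n$* if it contains compact intervals $V_w$, indexed by the words $w$ in $\{+,-\}$ of length $|w|\le n$, such that:

1. $V_{w+}$ and $V_{w-}$ are disjoint subintervals of $V_w$.
2. On $V_w$, the slip signs begin with a fixed block of plus signs followed by $w$. Each slip recorded in $w$ is preceded by a new bounce.
3. $V_w$ contains an open transmission window and an open reflection window, with $s_e\le C(|w|+1)$.

**Theorem.** *In each case below, the positive constants $c_1,c_2,\kappa,C$ are independent of $\varepsilon$, and the conclusion holds for the solution of (1)–(2) for all sufficiently small $\varepsilon$.*

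*(a) Let $0<I\le\frac12$. There is $v_-<I$ with the following property. For every nondegenerate interval $V\subset(v_-,I)$, every $\theta_0$ and every sufficiently large fixed $L$, the velocities $v\in V$ carry a window tree of depth $\lfloor c_2\varepsilon^{-1/2}\rfloor$.*

*(b) If $v>I\ge0$ and $e^{-L^2/2}\le(v^2-I^2)/4$, no bounce occurs.*

*(c) Let $I=0$ and $0<e^{-L^2/2}-v^2/2<\frac1{32}$. Every interval $[0,\theta_1]$ of phases $\theta_0$, with $\theta_1>0$, carries a window tree of depth $\lfloor c_2\varepsilon^{-1/2}\rfloor$.*

### A. Reduced ODE model

System (6) is reversible. It is also invariant under $(x,p)\to(-x,-p)$, under $(\theta,J)\to(-\theta,-J)$ and under $\theta\to\theta+2\pi$.

At energy $H=-h<0$,

$$J^2=p^2+2h-2U\ge2h\quad\text{whenever }\cos\theta\le0.\tag{8}$$

So slips are transversal crossings, and they persist under small perturbations. This also holds at $H=0$, where $J^2\ge2W$ at a slip. The slips divide the $\theta$ axis into *strips*. In the strip $|\theta|\le\pi$, the function $|\theta(s)|$ is convex.

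The quantity $E=p^2/2-W$ obeys

$$E'=xpW(1-\cos\theta).\tag{9}$$

Once $x$, $p$ and $E$ are all positive, the orbit therefore *escapes*: $x\to+\infty$ and $p\to v_\infty=\sqrt{2E(\infty)}>0$.

**Lemma 3.** *Let $0\le h\le\frac1{32}$. An orbit of energy $-h$ starting at $x=0$, $p>0$, $\theta=\pi/3$, $0\le J\le1$ escapes. If $h=J(0)=0$, then $v_\infty>\frac12$.*

*Proof.* First let $\theta$ rise from $\pi/3$ to $\pi/2$. While $p>0$ we have $p^2\le2$ and $(p^2)'\ge W'$. Hence

$$p^2\ge W-2h,\qquad dJ/dx\ge\sqrt{3/8}\,W.$$

The first bound keeps $p$ positive for $x\le1$. Since $\int_0^1W\,dx\ge\frac56$, the second gives $J>\frac12$ for $x\ge1$. There $p^2\ge J^2-2h>0$, so $p$ remains positive throughout this stage. At its end,

$$J_1^2=p_1^2+2h\ge\max(W_1,\tfrac14).$$

Next let $\theta$ rise from $\pi/2$ to $3\pi/2$. Now $p$ increases. Since $2h\le J_1^2/4$,

$$1\le\frac{J^2}{p^2}\le1+\frac{2h+2W_1}{J_1^2-2h}\le4.\tag{10}$$

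Thus $x$ advances by at least $\pi/2$, and the final value of $W$ is at most $e^{-\pi^2/8}W_1<0.3\,W_1$. At that moment $2E\ge0.4J_1^2-2h>0$, so the orbit escapes.

If $h=J(0)=0$, then $x\le s$ and $\theta''\le1$ in the first stage. That stage therefore lasts beyond $s=1$, and $J_1\ge\frac{\sqrt3}2\cdot\frac56$. The upper bound in (10) improves to 3, and $e^{-\pi^2/6}<0.2$. Hence $v_\infty^2\ge0.6J_1^2\ge\frac5{16}$. ∎

For $0<h<1$, the plane $\theta=J=0$ contains the periodic orbit $\gamma_h=\{p^2/2-W=-h\}$. It is an in-phase bound state of equal pulses.

Let $\Pi=\{\theta=\pi,\ J>0\}$. By (8), the part of $\Pi$ with $H=-h$ is a full plane with coordinates $(x,p)$. We divide this plane into transit and nontransit orbits, as in Conley's work [16].

**Lemma 4.** *Let $0<h<1$, and consider orbits of energy $-h$.*

*(i) An orbit that stays in $|\theta|\le\pi$ for all positive (negative) times tends to $\gamma_h$ in that direction. If it stays for all times, it lies on $\gamma_h$.*

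*(ii) The orbits that stay in this strip for $s<0$ and reach $\Pi$ at $s=0$ trace a Jordan curve $C_h\subset\Pi$. This curve winds once around $(x,p)=0$ and depends continuously on $h$.*

*(iii) If $h\le\frac1{32}$, then $C_h$ contains points $q_+$ and $q_-$ whose next slips are positive and negative, respectively. It also contains points $q_T$ and $q_R$ that escape to $x=+\infty$ and $x=-\infty$, respectively.*

*Proof.* (i) The last step of Proposition 2, with $\delta=0$, bounds $p$ and $J$. Where $W\le h/2$ we have $J^2\ge h$, so an orbit cannot remain both there and in the strip for longer than $2\pi/\sqrt h$. This bounds $x$ during a stay in the strip, uniformly for compact sets of starting points.

A bounded convex function on a half-line has a limit. So $|\theta|$ is constant on the limit set of the orbit, which forces $J=\sin\theta=0$. By (8), $\theta=0$ there. On the whole line, a bounded convex function is constant, which gives the second claim.

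(ii) The transverse linearization about $\gamma_h$ is $\theta''=W(s)\theta$, with $W>0$. Its monodromy matrix has positive entries and determinant 1. Thus $\gamma_h$ is hyperbolic with positive multipliers.

Its unstable manifold, with $\gamma_h$ removed, consists of two cylinders. By convexity, $\theta$ increases strictly from 0 to $\pi$ on one of them, and the other is its image under $(\theta,J)\to(-\theta,-J)$.

Each level $\theta\in(0,\pi]$ cuts the first cylinder in a closed curve. This curve winds once around the origin, because the cylinder avoids the invariant plane $x=p=0$. The level $\pi$ gives $C_h$. Continuity in $h$ follows from the unstable manifold theorem with parameters.

(iii) The curve at level $\pi/3$ meets $\{x=0,\ p>0\}$. At such a point, $J^2=2\int_0^{\pi/3}W\sin\theta\,d\theta\le1$. Lemma 3 gives $q_T$, and symmetry gives $q_R$.

Denote the reflection $p\to-p$ by a bar. By reversibility, the points of the plane that never slip again form $\bar C_h$. Its complement splits into two open sets $\mathcal A_\pm$, according to the sign of the next slip.

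The origin lies in $\mathcal A_-$: on $x=p=0$ we have $J^2/2=h-\cos\theta$, so $\theta$ turns back before $2\pi$. Points with $|p|>2$ lie in $\mathcal A_+$: there $J^2>4$, and $J^2$ can drop by at most 4 before $\theta=3\pi$. Hence $\mathcal A_-$ is the interior of $\bar C_h$ and $\mathcal A_+$ is its exterior.

Suppose $C_h$ missed $\mathcal A_-$. This connected set contains the origin, so it would lie inside $C_h$. Then $\mathcal A_-\subset\bar{\mathcal A}_-$, and reflecting gives equality. Thus $C_h=\bar C_h$, which is impossible because $q_T$ escapes. The same argument applies to the unbounded connected set $\mathcal A_+$. ∎

We now connect this structure to incoming pulses.

**Lemma 5.** *Let $0<I\le\frac12$. There is $v_-<I$ such that, for every nondegenerate $V\subset(v_-,I)$, every $\theta_0$ and all large $L$, some $v_*\in V$ has these properties:*

- *The orbit of (6) from $(-L,v_*,\theta_0,I)$ has energy in $(-\frac1{32},0)$.*
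- *It has finitely many slips, all positive.*
- *There are $v\in V$ arbitrarily close to $v_*$ whose orbits leave its last strip by a positive slip.*

*Proof.* Along every orbit,

$$\big(pe^{x^2/4}\big)'=xe^{x^2/4}\big(H+\tfrac12J^2\big).\tag{11}$$

Consider the zero-energy orbits starting at $(0,\sqrt{2\cos\vartheta},\vartheta,0)$, for $0\le\vartheta\le\pi/3$. By (11), $p\ge e^{-x^2/4}$ for $s\ge0$, so $x\to\infty$. By (9), $0\le E(\infty)-E(s)\le2W(x(s))$.

Hence $\sqrt{2E(\infty)}$ is continuous in $\vartheta$. It vanishes at $\vartheta=0$ and exceeds $\frac12$ at $\vartheta=\pi/3$. Choose the orbit $Y$ on which it equals $I$.

On $Y$, $x$ is odd in $s$ and $\theta$ is even. So $Y$ enters and leaves the strip through the same side and has slips of both signs. After changing the sign of $(\theta,J)$ if necessary, $Y$ comes from $x=-\infty$ with $p,J\to I$. It has a first negative slip.

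For $x\le-R$, with $R$ large and fixed, use $x$ as the independent variable. The unknowns are $p$, $J$ and $\alpha=\theta-Jx/p$. For $p,J$ near $I$, their equations have right-hand sides and Lipschitz constants $O(|x|^3W)$, which is integrable.

Thus these variables tend along $Y$ to a limit $(I,I,\alpha_Y)$, and Gronwall's inequality holds uniformly in $L$. Consequently there is $v_-<I$ with the following property for all large $L$. If $v\in(v_-,I)$ and

$$\alpha=\theta_0+IL/v=\alpha_Y+2\pi k,$$

the orbit follows the translate of $Y$ by $2\pi k$ through its first negative slip.

Take $I^2-v_-^2<\frac1{16}$ and shrink $V$ to a compact interval. For large $L$, the energies on $V$ lie in $(-\frac1{32},0)$, and $\alpha$ covers an interval longer than $4\pi$. Two consecutive values of $k$ therefore occur. One of these orbits turns back in a certain strip, while the other passes through that strip with only positive slips.

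Passing through that strip before any negative slip is an open condition on $v$. So is having a negative slip before passing through it. A boundary point $v_*$ of the first set, lying between the two parameters, belongs to neither set. It has the stated properties. ∎

### B. Field equations

The reduced dynamics is unstable, so no single orbit of (6) can be expected to approximate the solution up to time $S$. We instead stretch intervals of true solutions, one slip at a time. This is a topological horseshoe argument of the type developed in [17], and it needs accuracy only over each step.

Fix $h_*\in(0,\frac1{32}]$ and let $\Theta=\arg(x+ip)$. The curve $C_{h_*}$ winds once around the origin. By Tietze's theorem, there is therefore a bounded continuous real function $\beta$ on $\Pi$ such that $\omega=\Theta+\beta$ maps $C_{h_*}$ homeomorphically onto $\mathbb R/2\pi\mathbb Z$.

The behavior of each point in Lemma 4(iii) persists for δ-orbits starting nearby, provided $\delta$ and $\delta S$ are small. For $q_\pm$ this follows from (8) and Gronwall's inequality.

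For $q_T$, put $\kappa=v_\infty/4$. After a bounded time, a nearby δ-orbit has $x>0$, $p>3\kappa$ and $W<\kappa^2/2$. While $p\ge2\kappa$ we have $x'\ge\kappa$, so $p$ can fall by at most $\kappa/2+\delta S<\kappa$. Thus $x'\ge\kappa$ up to time $S$. The case of $q_R$ is symmetric.

We now fix two tolerances.

- Choose $\eta>0$ so that, for each of the four points $q$, every point of $\Pi$ within $\eta$ of $C_{h_*}$ and with $\omega=\omega(q)$ lies in such an open neighborhood of $q$. Also take $\eta$ less than the distance from $C_{h_*}$ to the plane $x=p=0$.
- Choose $\eta_1\in(0,h_*/2)$ so that $C_h$ is within $\eta/2$ of $C_{h_*}$ whenever $|h-h_*|\le\eta_1$.

**Lemma 6.** *Let $K$ be a compact subset of $\{|\theta|\le\pi,\ (x,p)\ne0,\ |H+h_*|\le\eta_1\}$, and let $M_0>0$. There are $M,\delta_0>0$ with the following property.*

*Let $X_\lambda$ be a continuous family of $\delta_0$-orbits, with $\lambda$ in a compact interval. At a continuous starting time, suppose that each lies in $K$, is inside the strip or entering it, and is defined for a further time $M+1$. Suppose that:*

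- *a continuous lift of the starting angle $\Theta$ has oscillation at most $M_0$;*
- *at one endpoint, the next slip has sign $\sigma$ and occurs within time $M_0$;*
- *at the other endpoint, the next slip has the opposite sign or does not occur within time $M$.*

*Then there is a compact subinterval on which the next slip has sign $\sigma$, is preceded by a bounce, and occurs within time $M$ at a continuously varying instant. After multiplying $(\theta,J)$ by $\sigma$, the slip points lie within $\eta$ of $C_{h_*}$, and the lift of $\omega$ along them covers an interval of length $4\pi$.*

*Proof.* Take $\sigma=+$. Consider first exact orbits from $K$, and let $\tau$ be the time they spend in the strip. They remain in a fixed compact set during that time.

Let $\mathcal U$ be a small neighborhood of the orbits $\gamma_h$ with $|h-h_*|\le\eta_1$. Lemma 4 has two consequences:

- There is $t_1$ such that each orbit lies in $\mathcal U$ during $[t_1,\tau-t_1]$.
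- If $\tau$ is large and the exit is through $\theta=\pi$, the exit point is within $3\eta/4$ of $C_{h_*}$.

If either failed, a limit of time-translated orbits would contradict Lemma 4(i) or (ii).

The angle satisfies

$$\Theta'=-\frac{p^2+x^2U}{p^2+x^2}.$$

So $|\Theta'|\le1$ everywhere, and $\Theta'\le-h_*/4$ in $\mathcal U$. The total clockwise rotation therefore lies between $\frac{h_*}4(\tau-2t_1)-2t_1$ and $\tau$.

The orbits $\gamma_h$ under consideration have amplitude $\sqrt{2\ln(1/h)}>2.4$. A long stay in $\mathcal U$ thus contains a bounce. Fix $M_1>M_0$ so large that these conclusions hold for $\tau\ge M_1-1$. Then fix $M_2$ with

$$\tfrac{h_*}4(M_2-2t_1)-2t_1\ge M_1+M_0+2\sup|\beta|+4\pi+2,$$

and set $M=M_2+1$.

As $\delta_0\to0$, the $\delta_0$-orbits converge uniformly over time $M+1$ to the exact orbits with the same starting points. By (8), the slip times, slip points and rotations converge too. The conclusions above therefore hold for $\delta_0$-orbits, with the margins provided.

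By transversality, the parameters with a positive next slip at time $\tau<M$ form a relatively open set, on which $\tau$ is continuous. Those with a positive next slip at time $\tau\le M_2$ form a closed set. Starting from the first endpoint, $\tau$ must therefore reach $M_2$ continuously before the other endpoint is reached.

Choose a subinterval on which $M_1\le\tau\le M_2$, with these two values taken at its ends. The choice of $M_2$ makes $\omega$ vary by at least $4\pi$ on it. ∎

*Proof of (a).* Take $v_*$ from Lemma 5, and let $-h_*$ be its energy. Fix $\eta$ and $\eta_1$ as above, and a time $t_0$ at which this orbit is inside its last strip.

Choose a nearby velocity whose orbit leaves that strip by a positive slip. Take it so close to $v_*$ that all velocities between the two have the same slips before $t_0$ and energies within $\eta_1/4$ of $-h_*$. Their orbits avoid the invariant plane $x=p=0$.

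By Proposition 2, the corresponding solutions of (1) form a continuous family of δ-orbits with $\delta=C\sqrt\varepsilon$. Choose $c_1$ so small that their energies stay within $\eta_1$ of $-h_*$ up to time $S$, and that the escape estimate applies.

These δ-orbits converge to the exact orbits on bounded time intervals. For small $\varepsilon$, they therefore satisfy Lemma 6 at time $t_0$, with $\sigma=+$, after a translation of $\theta$. The resulting subinterval is $V_\varnothing$.

Suppose now that $V_w$ has been produced by Lemma 6. On it, $\omega$ takes the values $\omega(q_T)$ and $\omega(q_R)$. By the choice of $\eta$ and continuity in $v$, it contains an open transmission window and an open reflection window.

It also contains a subinterval on which $\omega$ runs between $\omega(q_+)$ and $\omega(q_-)$ within a range shorter than $2\pi$. The two ends of this subinterval have next slips of opposite signs, within a bounded time. The oscillation of $\Theta$ on it is at most $2\pi+2\sup|\beta|$.

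Up to the symmetries in $\theta$, its slip points lie in the fixed compact set

$$\{q\in\Pi:\ \mathrm{dist}(q,C_{h_*})\le\eta,\ |H(q)+h_*|\le\eta_1\}.$$

Apply Lemma 6 in the next strip, once for each sign. This produces $V_{w+}$ and $V_{w-}$. They are disjoint because their next slips differ.

After the first step, $K$ and $M_0$ are the same at every step. Hence so are $M$ and $\delta_0$. Depth $n$, including the exit, takes time at most $C(n+1)$. This is at most $S/2$ for $n\le c_2\varepsilon^{-1/2}$. ∎

*Proof of (b).* Put $e_0=(v^2-I^2)/8$. Initially $H\ge2e_0$, so $H\ge e_0$ up to time $S$ if $c_1$ is small.

Suppose a bounce occurs, and let $s_0$ maximize $|x|$ on it. By symmetry take $x(s_0)>2$. Then $|p(s_0)|\le\delta$.

For a short time $t_*$ independent of $\varepsilon$, we have $x\ge1$ and $p^2\le e_0$. By (7), $-U\ge e_0/2$, so $p'\ge e_0/4$ during that time. Therefore

$$x(s_0+t_*)-x(s_0)\ge e_0t_*^2/8-2\delta t_*>0$$

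for small $\varepsilon$. This contradicts the choice of $s_0$. ∎

*Proof of (c).* Put $h_*=e^{-L^2/2}-v^2/2$. The exact orbit with $\theta_0=0$ is $\gamma_{h_*}$ and never slips. For small $\theta_0>0$, the first slip exists and is positive, by convexity. A short interval of phases starting at 0 thus satisfies Lemma 6 at time zero. The induction proceeds as in (a). ∎

### C. Analysis of the scattering in both descriptions

Parts (a) and (b) identify $v=I$ as the critical velocity. In the original units, its leading-order value is

$$v_c^{\rm rel}=\sqrt{|g|}\,\ln(N_2/N_1).$$

The deepest level of the tree consists of $2^{\lfloor c_2\varepsilon^{-1/2}\rfloor}$ disjoint intervals, each containing both outcomes. A bounce takes a time bounded below, so the bound states in the windows of depth $n\ge1$ have lifetimes of order $n/\sqrt\varepsilon$ in $z$.

For the reduced model the construction never stops.

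**Corollary.** *For (6), in the settings of (a) and (c), the window tree has infinite depth. The parameters that give infinitely many bounces form a set of positive Hausdorff dimension.*

*Proof.* Repeat the construction with $\delta=0$ and $S=\infty$. For each infinite word, choose a parameter in the intersection of its nested intervals.

By (8), each zone $\cos\theta\le0$ is crossed monotonically in bounded time. Two orbits whose phases remain within $\pi/4$ of each other therefore have the same sequence of slips.

If two words first differ in position $n$, the phases must thus separate by $\pi/4$ within time $Cn$. Since $F$ is globally Lipschitz, the two parameters differ by at least $ce^{-C'n}$.

The map from the chosen parameters onto $\{+,-\}^{\mathbb N}$, with metric $2^{-n}$, is therefore Hölder with exponent $\ln2/C'$. Its image has dimension 1, so its domain has dimension at least $\ln2/C'$. ∎

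The mirror-symmetric launch of [10] is the case $I=\theta_0=0$, where the windows are attributed to width oscillations. Part (b) shows that this mechanism causes no bounce on our observation interval at relative velocities of order $\sqrt\varepsilon$, for well-separated inputs. A power mismatch of order $\sqrt\varepsilon$ does produce windows at those velocities. Part (c) shows that a weakly bound symmetric pair is arbitrarily close to fractal scattering in the relative phase.

## IV. Conclusion

We have proved fractal scattering of Gaussons for the field equations of the logarithmic coupler. The critical velocity is explicit to leading order. Below it, every sequence of slip signs of length up to $c_2\varepsilon^{-1/2}$ is realized, and each can be followed by either transmission or reflection.

The theorem concerns weak coupling and distances up to order $1/\varepsilon$, and most of its constants are not explicit. It does not cover the exactly symmetric collisions at $\Gamma=-0.2$ simulated in [10], nor the window-spacing laws fitted there. Whether the field equations have a window tree of infinite depth at fixed coupling remains open.

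## References

1. N. J. Zabusky and M. D. Kruskal, Phys. Rev. Lett. **15**, 240 (1965).
2. D. K. Campbell, J. F. Schonfeld and C. A. Wingate, Physica D **9**, 1 (1983).
3. J. Yang and Y. Tan, Phys. Rev. Lett. **85**, 3624 (2000).
4. R. H. Goodman and R. Haberman, Phys. Rev. Lett. **98**, 104103 (2007).
5. S. V. Dmitriev, Yu. S. Kivshar and T. Shigenari, Phys. Rev. E **64**, 056613 (2001).
6. Y. Zhu and J. Yang, Phys. Rev. E **75**, 036605 (2007); Y. Zhu, R. Haberman and J. Yang, Phys. Rev. Lett. **100**, 143901 (2008).
7. O. M. L. Gomide, M. Guardia and T. M. Seara, *Critical velocity in kink-defect interaction models: rigorous results*, arXiv:1811.03699.
8. F. Kh. Abdullaev, R. M. Abrarov and S. A. Darmanyan, Opt. Lett. **14**, 131 (1989); Yu. S. Kivshar and B. A. Malomed, Opt. Lett. **14**, 1365 (1989).
9. I. Białynicki-Birula and J. Mycielski, Phys. Scr. **20**, 539 (1979).
10. R. M. P. Teixeira and W. B. Cardoso, Phys. Lett. A **380**, 2738 (2016); arXiv:1603.05206.
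11. T. Cazenave and A. Haraux, Ann. Fac. Sci. Toulouse Math. **2**, 21 (1980).
12. R. Carles and I. Gallagher, Duke Math. J. **167**, 1761 (2018); arXiv:1611.06083.
13. J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. (2025); arXiv:2209.08651.
14. A. H. Ardila and M. Squassina, *Gausson dynamics for logarithmic Schrödinger equations*, arXiv:1708.03728.
15. J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000).
16. C. C. Conley, SIAM J. Appl. Math. **16**, 732 (1968).
17. J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).
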